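\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}

\title{Boundary regularity via the adjoint system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Rivi\`ere and M\"uller--Schikorra on systems $-\Delta u=\Omega\cdot\nabla u+e$ in the disc with skew-symmetric $\Omega\in L^2$: weak solutions are locally H\"older continuous, and continuous on the closed disc if their trace is continuous. The proof uses no gauge transformation, no Hodge decomposition and no Hardy space. It rests on a sup-bound for the linear adjoint system, obtained by integrating over concentric circles.
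\end{abstract}

\section{Introduction}

This note is concerned with the continuity, in the interior and at the boundary, of weak solutions to certain critical elliptic systems on the unit disc $D^2\subset\R^2$. The model case is the \emph{$H$-surface system}
\begin{equation}\label{eq:H}
 \Delta u=2H(u)\,\partial_{x^1}u\wedge\partial_{x^2}u\quad\text{in }D^2
\end{equation}
for $u\in W^{1,2}(D^2,\R^3)$, where $H$ is a bounded Borel function. Its right-hand side is merely integrable, so that the standard $L^p$-theory does not yield continuity. T.\,Rivi\`ere \cite{Riv07} proved interior continuity, as conjectured by E.\,Heinz, by viewing \eqref{eq:H} as a linear system with a skew-symmetric potential.

Continuity up to the boundary had been obtained under further conditions on $H$, for instance in \cite{BC84} and \cite{Str03}. F.\,M\"uller and A.\,Schikorra removed these conditions by means of the following result \cite[Theorem 1.1]{MS09}, for which we give a new proof.

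\begin{theorem}\label{th:main}
Suppose that $\Omega\in L^2(D^2,so_m\otimes\R^2)$, that $e\in L^s(D^2,\R^m)$ with $s>1$, and that $u\in W^{1,2}(D^2,\R^m)$ solves
\begin{equation}\label{eq:sys}
 -\Delta u=\Omega\cdot\nabla u+e\quad\text{in }D^2
\end{equation}
weakly. Then $u\in C^{0,\alpha}(D^2,\R^m)$ for some $\alpha>0$; for $s<2$ one may take $\alpha=2-\frac2s$. If in addition $u|_{\partial D^2}$ is continuous, then $u\in C^0(\overline{D^2},\R^m)$.
\end{theorem}

Here $\Omega=(\Omega_{ij})$ has entries $\Omega_{ij}=-\Omega_{ji}\in\R^2$, and $(\Omega\cdot\nabla u)^i=\sum_j\Omega_{ij}\cdot\nabla u^j$. As in \cite{MS09}, the class $C^{0,\alpha}(D^2)$ refers to H\"older continuity on compact subsets of the open disc.

\begin{remark}
Only the proof is new. The interior continuity for $e=0$ is Rivi\`ere's theorem, and the exponent $2-\frac2s$ can be found in \cite{ST13}.
\end{remark}

\begin{remark}
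All earlier proofs known to us begin by constructing an $SO_m$-valued Coulomb gauge. In \cite{Riv07}, \cite{RS08} and \cite{MS09} this is done by Uhlenbeck's continuity method \cite{Uhl82}. The simplest route known to us is Schikorra's \cite{Sch10}, where the gauge is found by minimization, as in H\'elein's moving frame technique \cite{Hel02}. One then needs a Hodge decomposition of the rotated gradient, a div-curl inequality (Hardy--BMO duality, or a substitute as in \cite{CL92}), and Morrey estimates in $L^p$ with $p<2$. Gauge-free arguments were given for harmonic maps into spheres \cite{CWY99}, and for bounded solutions under the hypothesis $\Div\Omega\in L^q$, $q>1$ \cite{DiF26}, but these do not cover \eqref{eq:sys}.

The proof below omits all four steps. It quotes only the textbook facts listed in Subsection \ref{ssec:facts}.
\end{remark}

For the model case, put $\Omega_{ij}:=H(u)\sum_k\epsilon_{ijk}\nabla^\bot u^k$, where $\epsilon_{ijk}$ is the permutation symbol and $\nabla^\bot=(-\partial_{x^2},\partial_{x^1})$. Then \eqref{eq:H} takes the form \eqref{eq:sys}, and we recover from \cite{MS09}:

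\begin{corollary}
If $H$ is bounded, every weak solution $u\in W^{1,2}(D^2,\R^3)$ of \eqref{eq:H} with continuous trace is continuous on $\overline{D^2}$.
\end{corollary}

The same applies to the critical points of conformally invariant functionals considered in \cite[Theorem I.2]{Riv07}, since they solve systems of the form \eqref{eq:sys}.

The \emph{plan of the proof} is as follows. As $\Omega\cdot\nabla u$ lies only in $L^1$, one would like to test \eqref{eq:sys} with bounded solutions of the adjoint system
\[
 -\Div(\nabla\varphi+\Omega\varphi)=f .
\]
Skew-symmetry gives $\varphi\cdot\Omega\varphi=0$. Hence $\frac12\nabla\abs{\varphi}^2$ is the product of $\varphi$ with the field $\nabla\varphi+\Omega\varphi$, whose divergence is known. Integrating this identity over circles we find
\[
 \norm{\varphi}_\infty^2\le\norm{\Omega}_2^2\,\norm{\varphi}_\infty^2+6\norm{f}_2\norm{\varphi}_\infty ,
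\]
and the first term on the right can be absorbed (Lemma \ref{la:adjoint}). By duality, $\Delta+\Omega\cdot\nabla$ then satisfies the same $L^1$--$L^2$ estimate as the Laplacian (Lemma \ref{la:L1}). It follows that on small discs $u$ is close in $L^2$ to a harmonic function, so that its mean oscillation decays (Lemma \ref{la:decay}). This decay gives both assertions of the theorem.

Several ingredients have a history. The homogeneous adjoint system is the equation $\Div(\nabla A-A\Omega)=0$ behind Rivi\`ere's conservation law, which he solves in \cite{Riv07} with the help of the gauge. The identity $\varphi\cdot\Omega\varphi=0$ underlies Kato's inequality, and it is combined with the maximum principle in Rivi\`ere's work on Schr\"odinger systems \cite{Riv11}. The integration over circles is taken from the classical proof of Wente's inequality \cite{Wen69}, \cite[Lemma A.1]{BC84}. Treating $L^1$-data by duality is Stampacchia's method \cite{Sta65}. The comparison with harmonic functions follows Campanato, as do \cite{CWY99} and \cite{DiF26}, and the last step is a variant of Strzelecki's boundary lemma \cite[Lemma 3.1]{Str03}; see also \cite{HK72}. What we have not seen elsewhere is the observation that Wente's argument, applied to $\abs{\varphi}^2$, bounds the solutions of the adjoint system directly. Since a bound is all we need, no invertible matrix has to be constructed.

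Finally, some notation. Vectors, matrices and $\Omega$ carry the Euclidean norm, and $\norm{\cdot}_p$ is the norm of $L^p(D^2)$. For $\varphi\in\R^m$, the product $\Omega\varphi$ is the $m\times2$-matrix with rows $\sum_j\Omega_{ij}\varphi^j$, so that $\abs{\Omega\varphi}\le\abs{\Omega}\abs{\varphi}$. The divergence acts on rows. For the open disc $B_r(a)$ with centre $a$ and radius $r$ we put
\[
 (u)_{a,r}:=\frac1{\pi r^2}\int_{B_r(a)}u,\qquad
 \Phi(a,r):=\Big(\frac1{\pi r^2}\int_{B_r(a)}\abs{u-(u)_{a,r}}^2\Big)^{1/2}.
\]
Replacing $(u)_{a,r}$ by another constant can only increase the last integral. The letter $C$ denotes absolute constants, and subscripts such as in $C_s$ indicate further dependence.

\section{Proof of Theorem \ref{th:main}}

\subsection{The adjoint system}

The main point of the paper is the following lemma. It concerns smooth data, but its constants are universal.

\begin{lemma}\label{la:adjoint}
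Let $\Omega\in C_0^\infty(D^2,so_m\otimes\R^2)$ with $\norm{\Omega}_2\le\frac12$, and let $f\in C_0^\infty(D^2,\R^m)$. Then the problem
\begin{equation}\label{eq:adjoint}
 -\Div(\nabla\varphi+\Omega\varphi)=f\quad\text{in }D^2,\qquad \varphi=0\quad\text{on }\partial D^2
\end{equation}
has a solution $\varphi\in C^\infty(\overline{D^2},\R^m)$, and
\begin{equation}\label{eq:sup}
 \norm{\varphi}_\infty\le 8\norm{f}_2 .
\end{equation}
\end{lemma}

\begin{proof}
We first prove \eqref{eq:sup} for an arbitrary smooth solution. Put
\[
 Y:=\nabla\varphi+\Omega\varphi,\qquad M:=\norm{\varphi}_\infty,\qquad
 E:=\int_{D^2}\big(\abs{\nabla\varphi}^2+\abs{Y}^2\big).
\]
Testing \eqref{eq:adjoint} with $\varphi$ gives $\int Y\cdot\nabla\varphi=\int f\cdot\varphi$. Therefore
\begin{equation}\label{eq:energy}
 E=\int_{D^2}\abs{Y-\nabla\varphi}^2+2\int_{D^2}f\cdot\varphi
 \le\norm{\Omega}_2^2M^2+4M\norm{f}_2 .
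\end{equation}

Next we bound $M$ in terms of $E$. Choose $a\in D^2$ with $\abs{\varphi(a)}=M$, and extend $\varphi$ and $Y$ by zero outside $D^2$; the extended $\varphi$ is Lipschitz continuous. For every unit vector $\nu\in\R^2$ the matrix $(\Omega_{ij}\cdot\nu)$ is skew-symmetric, whence
\[
 \tfrac12\,\partial_\nu\abs{\varphi}^2=\varphi\cdot\partial_\nu\varphi=\varphi\cdot Y\nu .
\]
Integrate this along the segment from $a$ to $a+2\nu\notin D^2$ and average over $\nu$. Writing $S_r:=\partial B_r(a)$, with outer normal $\nu$, we get
\begin{equation}\label{eq:polar}
 M^2=-\int_0^2\frac1{\pi r}\Big(\int_{S_r}\varphi\cdot Y\nu\Big)\,dr .
\end{equation}
Let $c_r$ be the value of $\varphi$ at a point of $S_r$ farthest from the origin. Then $\abs{\varphi-c_r}\le\int_{S_r}\abs{\nabla\varphi}$ on $S_r$, and the Cauchy--Schwarz inequality yields
\[
 \Big|\int_{S_r}(\varphi-c_r)\cdot Y\nu\Big|
 \le\Big(\int_{S_r}\abs{\nabla\varphi}\Big)\Big(\int_{S_r}\abs{Y}\Big)
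 \le\pi r\int_{S_r}\big(\abs{\nabla\varphi}^2+\abs{Y}^2\big).
\]
If $\abs{a}+r\ge1$, then $c_r=0$. Otherwise $\overline{B_r(a)}\subset D^2$, and the divergence theorem gives $\int_{S_r}Y\nu=-\int_{B_r(a)}f$. In either case
\[
 \Big|\int_{S_r}c_r\cdot Y\nu\Big|\le\pi r\,M\norm{f}_2 .
\]
Inserting the last two estimates into \eqref{eq:polar}, and then using \eqref{eq:energy}, we obtain
\[
 M^2\le E+2M\norm{f}_2\le\tfrac14M^2+6M\norm{f}_2 .
\]
This is \eqref{eq:sup}.

Existence follows from the Fredholm alternative. Indeed, \eqref{eq:adjoint} is the equation
\[
 \varphi+\Delta^{-1}\Div(\Omega\varphi)=-\Delta^{-1}f\quad\text{in }W_0^{1,2}(D^2,\R^m),
\]
and the operator $\varphi\mapsto\Delta^{-1}\Div(\Omega\varphi)$ is compact by Rellich's theorem, as $\Omega$ is bounded. Every solution is smooth on $\overline{D^2}$, because $\varphi\in W^{k,2}$ implies $\Delta\varphi\in W^{k-1,2}$ and hence $\varphi\in W^{k+1,2}$. So \eqref{eq:sup} applies. For $f=0$ it shows that the kernel is trivial, and thus the equation is solvable for every $f$.
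\end{proof}

We pass to rough potentials by duality.

\begin{lemma}\label{la:L1}
Let $\Omega\in L^2(D^2,so_m\otimes\R^2)$ with $\norm{\Omega}_2\le\frac12$, and let $g\in L^1(D^2,\R^m)$. If $v\in W_0^{1,2}(D^2,\R^m)$ is a weak solution of $-\Delta v=\Omega\cdot\nabla v+g$, then
\[
 \norm{v}_2\le 8\norm{g}_1 .
\]
\end{lemma}

\begin{proof}
By skew-symmetry, the equation for $v$ says that
\begin{equation}\label{eq:weak}
 \int_{D^2}\nabla v\cdot(\nabla\varphi+\Omega\varphi)=\int_{D^2}g\cdot\varphi
\end{equation}
for all $\varphi\in C_0^\infty(D^2,\R^m)$. This extends to every $\varphi\in C^\infty(\overline{D^2},\R^m)$ vanishing on $\partial D^2$, since cutting off near $\partial D^2$ approximates such a $\varphi$ uniformly and in $W^{1,2}$.

By truncating and mollifying, choose $\Omega_k\in C_0^\infty(D^2,so_m\otimes\R^2)$ with $\norm{\Omega_k}_2\le\frac12$ and $\Omega_k\to\Omega$ in $L^2$. Given $f\in C_0^\infty(D^2,\R^m)$, let $\varphi_k$ be the solution from Lemma \ref{la:adjoint} for $\Omega_k$ and $f$. We test its equation with $v$ and use \eqref{eq:weak} and \eqref{eq:sup}:
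\begin{align*}
 \int_{D^2}f\cdot v&=\int_{D^2}\nabla v\cdot(\nabla\varphi_k+\Omega_k\varphi_k)
 =\int_{D^2}g\cdot\varphi_k+\int_{D^2}\nabla v\cdot(\Omega_k-\Omega)\varphi_k\\
 &\le 8\norm{f}_2\big(\norm{g}_1+\norm{\nabla v}_2\norm{\Omega_k-\Omega}_2\big).
\end{align*}
Now let $k\to\infty$ and take the supremum over all $f$ with $\norm{f}_2\le1$.
\end{proof}

\subsection{Campanato type estimates}

From now on $u$, $\Omega$ and $e$ are as in Theorem \ref{th:main}.

\begin{lemma}\label{la:decay}
There is an absolute constant $C_0$ with the following property. If $B_r(a)\subset D^2$ and $\norm{\Omega}_{L^2(B_r(a))}\le\frac12$, then for all $\theta\in(0,\frac14]$
\[
 \Phi(a,\theta r)\le C_0\Big(\theta+\frac1\theta\norm{\Omega}_{L^2(B_r(a))}\Big)\Phi(a,r)
 +\frac{C_0}\theta\norm{e}_{L^1(B_r(a))}.
\]
\end{lemma}

\begin{proof}
The system and the assertion are invariant under passing to $u(a+rx)-(u)_{a,r}$, $r\Omega(a+rx)$ and $r^2e(a+rx)$. So we may assume that $B_r(a)=D^2$ and $(u)_{0,1}=0$; then $\norm{u}_2=\sqrt\pi\,\Phi(0,1)$.

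Fix $\eta\in C_0^\infty(D^2,[0,1])$ with $\eta=1$ on $B_{1/2}(0)$, and let $w\in W_0^{1,2}(D^2,\R^m)$ solve
\[
 \Delta w=\Delta(\eta u)-\eta\Delta u=2\Div(u\otimes\nabla\eta)-u\,\Delta\eta .
\]
Testing with $w$ gives $\norm{\nabla w}_2\le C\norm{u}_2$. Moreover, $w$ is harmonic in $B_{1/2}(0)$, so the mean value property of $\nabla w$ implies
\begin{equation}\label{eq:w}
 \sup_{B_{1/4}(0)}\abs{\nabla w}\le C\norm{u}_2 .
\end{equation}
The difference $v:=\eta u-w\in W_0^{1,2}(D^2,\R^m)$ satisfies
\[
 -\Delta v=-\eta\Delta u=\Omega\cdot\nabla v+g,\qquad
 g:=\Omega\cdot(\nabla w-u\otimes\nabla\eta)+\eta e .
\]
Hence Lemma \ref{la:L1} yields
\begin{equation}\label{eq:v}
 \norm{v}_2\le 8\norm{g}_1\le C\norm{\Omega}_2\norm{u}_2+8\norm{e}_1 .
\end{equation}
On $B_\theta(0)$ we have $u=w+v$, and therefore
\[
 \Phi(0,\theta)\le\frac1{\sqrt\pi\,\theta}\norm{u-w(0)}_{L^2(B_\theta(0))}
 \le\theta\sup_{B_{1/4}(0)}\abs{\nabla w}+\frac1\theta\norm{v}_2 .
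\]
The claim follows from \eqref{eq:w} and \eqref{eq:v}.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{th:main}}

Lowering $s$ if necessary, we assume $s<2$ and set $\alpha:=2-\frac2s\in(0,1)$. By H\"older's inequality, $\norm{e}_{L^1(B_r(a))}\le\pi r^\alpha\norm{e}_s$. Choose first $\theta\in(0,\frac14]$ with $C_0\theta\le\frac14\theta^\alpha$, and then $R_0\in(0,1)$ such that
\[
 \norm{\Omega}_{L^2(B_{R_0}(a)\cap D^2)}\le\min\Big\{\frac12,\frac{\theta^{1+\alpha}}{4C_0}\Big\}
 \quad\text{for all }a\in D^2 .
\]
Let $B_R(a)\subset D^2$ with $R\le R_0$. With $K:=\pi C_0\theta^{-1}\norm{e}_s$, Lemma \ref{la:decay} gives
\[
 \Phi(a,\theta r)\le\tfrac12\theta^\alpha\,\Phi(a,r)+Kr^\alpha\quad\text{for }0<r\le R,
\]
and by induction on $k\ge0$
\[
 \Phi(a,\theta^kR)\le\theta^{k\alpha}\big(\Phi(a,R)+2\theta^{-\alpha}KR^\alpha\big).
\]
For $\theta^{k+1}R<r\le\theta^kR$ we have $\Phi(a,r)\le\theta^{-1}\Phi(a,\theta^kR)$. Estimating $\Phi(a,R)$ by Poincar\'e's inequality, we conclude that
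\begin{equation}\label{eq:growth}
 \Phi(a,r)\le\Big(\frac rR\Big)^\alpha\Lambda(R)
 \quad\text{whenever }0<r\le R\le R_0\text{ and }B_R(a)\subset D^2,
\end{equation}
where
\[
 \Lambda(R):=C_s\Big(\sup_{b\in D^2}\norm{\nabla u}_{L^2(B_R(b)\cap D^2)}+R^\alpha\norm{e}_s\Big).
\]
By the absolute continuity of the integral, $\Lambda(R)\to0$ as $R\to0$.

Two standard facts finish the argument. Neither involves the system, and both are proved in the Appendix.

\begin{proposition}[Campanato \cite{Cam63}]\label{pr:campanato}
If $u\in L^2(D^2,\R^m)$ satisfies \eqref{eq:growth}, then $u$ has a representative in $C^{0,\alpha}(D^2,\R^m)$, and
\[
 \abs{u(a)-(u)_{a,R}}\le C_\alpha\Lambda(R)
 \quad\text{whenever }R\le R_0\text{ and }B_R(a)\subset D^2 .
\]
\end{proposition}

\begin{lemma}[cf.\ \cite{Str03}]\label{la:boundary}
Let $u\in W^{1,2}(D^2,\R^m)\cap C^0(D^2,\R^m)$ have a continuous trace, and suppose that $u(a)-(u)_{a,1-\abs{a}}\to0$ as $\abs{a}\to1$. Then $u$, extended by its trace, is continuous on $\overline{D^2}$.
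\end{lemma}

Proposition \ref{pr:campanato} gives the interior H\"older continuity. Applied with $R=1-\abs{a}$, it also verifies the limit required in Lemma \ref{la:boundary}. This proves Theorem \ref{th:main}.\qed

\appendix
\section{Appendix}

We list the results that were quoted, and then prove the two statements left over from Section 2.

\subsection{Some facts from the linear theory}\label{ssec:facts}

The following can be found in \cite[Sections 2.2, 5.7, 5.8, 6.2, 6.3 and D.5]{Eva10}.

\begin{enumerate}
\item The Laplacian is an isomorphism from $W_0^{1,2}(D^2)$ onto its dual; we denote the inverse by $\Delta^{-1}$. It maps $W^{k-1,2}(D^2)$ into $W^{k+1,2}(D^2)$ for $k\ge1$, and $\bigcap_kW^{k,2}(D^2)=C^\infty(\overline{D^2})$.
\item The embedding $W_0^{1,2}(D^2)\subset L^2(D^2)$ is compact. If $T$ is a compact operator on a Hilbert space and $I+T$ is injective, then $I+T$ is surjective.
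\item Poincar\'e's inequality: $\Phi(a,r)\le C\norm{\nabla u}_{L^2(B_r(a))}$ for $u\in W^{1,2}(B_r(a))$.
\item Weakly harmonic functions are smooth and have the mean value property. A harmonic function in $C^2(\overline{D^2})$ is the Poisson integral of its boundary values. The Poisson integral of $\psi\in C^0(\partial D^2)$ extends continuously to $\overline{D^2}$ with boundary values $\psi$.
\end{enumerate}

We shall also use the following consequence of the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:means}
 \abs{(u)_{b,\varrho}-(u)_{a,r}}\le\frac r\varrho\,\Phi(a,r)
 \quad\text{if }B_\varrho(b)\subset B_r(a).
\end{equation}

\subsection{Campanato's growth theorem}

\begin{proof}[Proof of Proposition \ref{pr:campanato}]
Let $B_R(a)\subset D^2$ and $0<r\le R\le R_0$. By \eqref{eq:means} and \eqref{eq:growth},
\[
 \abs{(u)_{a,\varrho}-(u)_{a,r}}\le2(r/R)^\alpha\Lambda(R)\quad\text{for }r/2\le\varrho\le r .
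\]
Summing over the radii $2^{-k}r$, we see that $\lim_{\varrho\to0}(u)_{a,\varrho}$ exists for every $a\in D^2$. By Lebesgue's differentiation theorem this limit is a representative of $u$, and it satisfies
\[
 \abs{u(a)-(u)_{a,r}}\le C_\alpha(r/R)^\alpha\Lambda(R).
\]
The choice $r=R$ gives the asserted inequality. If also $B_R(b)\subset D^2$ and $0<r:=\abs{a-b}\le R/2$, then $B_r(b)\subset B_{2r}(a)$, so that
\begin{align*}
 \abs{u(a)-u(b)}&\le\abs{u(a)-(u)_{a,2r}}+2\Phi(a,2r)+\abs{(u)_{b,r}-u(b)}\\
 &\le C_\alpha\big(\abs{a-b}/R\big)^\alpha\Lambda(R).\qedhere
\end{align*}
\end{proof}

\subsection{Continuity up to the boundary}

\begin{proof}[Proof of Lemma \ref{la:boundary}]
Let $\psi$ be the trace of $u$, and let $h$ be the harmonic function with $v:=u-h\in W_0^{1,2}(D^2,\R^m)$. As $\varrho\uparrow1$, the functions $h(\varrho\,\cdot)$ converge to $h$ in $W^{1,2}(D^2)$, so their traces converge to $\psi$ in $L^2(\partial D^2)$. Passing to the limit in Poisson's formula shows that $h$ is the Poisson integral of $\psi$. Thus $h$ is continuous on $\overline{D^2}$ with boundary values $\psi$, and it suffices to prove that $v(a)\to0$ as $\abs{a}\to1$.

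Extend $v$ by zero to a function in $W^{1,2}(\R^2,\R^m)$. For $0<\abs{a}<1$ put $d:=1-\abs{a}$ and $b:=a+2d\,a/\abs{a}$. The discs $B_d(a)$ and $B_d(b)$ both lie in $B_{3d}(a)$, and $v$ vanishes on $B_d(b)$. Hence \eqref{eq:means}, applied twice to $v$, and Poincar\'e's inequality give
\[
 \abs{(v)_{a,d}}=\abs{(v)_{a,d}-(v)_{b,d}}\le C\norm{\nabla v}_{L^2(B_{3d}(a))}.
\]
Since $h(a)=(h)_{a,d}$, we have $v(a)=u(a)-(u)_{a,d}+(v)_{a,d}$, and so
\[
 \abs{v(a)}\le\abs{u(a)-(u)_{a,d}}+C\norm{\nabla v}_{L^2(B_{3d}(a))}.
\]
As $\abs{a}\to1$, the first term tends to zero by assumption and the second by the absolute continuity of the integral.
\end{proof}

\end{document}
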